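# The optimal time scale for coherent states of the semiclassical Hartree equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the semiclassical Hartree equation with a smooth interaction of order one, the coherent-state approximation was known to hold up to times of order $\log\log(1/\varepsilon)$. Under the original hypotheses of Athanassoulis, Paul, Pezzotti and Pulvirenti, we prove it up to the time $\log(1/\varepsilon)/\max(6\mu,2\lambda+2\mu)$, to leading order. Here $\lambda$ and $\mu$ are the growth rates of two linear flows, which govern the centre and the width of the packet. Matching lower bounds show that this time is optimal. In stable cases with smooth data, the approximation holds, up to a phase, until time $\varepsilon^{-1/2+\delta}$.

## 1. Setting and known results

For $0<\varepsilon\le1$ consider, on $\mathbb R^d$,

$$
i\varepsilon\partial_t\Psi=-\tfrac{\varepsilon^2}{2}\Delta\Psi+\big(U(t,x)+K*|\Psi|^2\big)\Psi,\qquad \Psi(0)=\psi^{a_0}_{q_0,p_0},\tag{1}
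$$

where $\psi^a_{q,p}(x)=\varepsilon^{-d/4}a\big((x-q)/\sqrt\varepsilon\big)e^{ip\cdot(x-q)/\varepsilon}$.

Write $\|\cdot\|$ for the $L^2$ norm and $\hat z=(y,\hat p)$, with $\hat p=-i\nabla_y$. Let $\Sigma^k$ be the space of $u$ such that $y^\alpha\partial^{\alpha'}u\in L^2$ for $|\alpha|+|\alpha'|\le k$. For $k\ge3$, hypothesis $(H_k)$ consists of three conditions.

* $K\in C_b^k(\mathbb R^d)$ is real and even.
* $U$ is real. The derivatives $\nabla_x^jU$ are continuous on $[0,\infty)\times\mathbb R^d$ for $j\le k$, and bounded for $2\le j\le k$.
* $a_0\in\Sigma^k$, $\|a_0\|=1$ and $\langle a_0,\hat za_0\rangle=0$.

The setting of [1], where $K(x)=\phi(|x|)$ and $U$ is bounded in $C_b^3$, is a special case of $(H_3)$.

Let $\dot q=p$, $\dot p=-\nabla U(t,q)$, with initial point $(q_0,p_0)$. Put

$$
B(t)=\nabla^2U(t,q(t)),\qquad \kappa=\nabla^2K(0),\qquad A(t)=B(t)+\kappa .
$$

The approximation of [1] is $\Phi(t)=e^{i\mathcal L/\varepsilon+i\gamma}\psi^{\beta(t)}_{q(t),p(t)}$, where

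$$
i\partial_t\beta=H_A\beta,\qquad H_A=-\tfrac12\Delta+\tfrac12\,y\cdot A(t)y,\qquad\beta(0)=a_0,\tag{2}
$$

$$
\mathcal L=\int_0^t\big(\tfrac12|p|^2-U(s,q)-K(0)\big)ds,\qquad \gamma=-\frac12\int_0^t\!\!\int y\cdot\kappa y\,|\beta|^2\,dy\,ds .
$$

We study the error, the error up to a phase, and the distance from the classical point:

$$
\mathcal E(t)=\|\Psi-\Phi\|,\qquad \mathcal E_\circ(t)=\min_{\alpha\in\mathbb R}\|\Psi-e^{i\alpha}\Phi\|,
$$

$$
\mathcal C(t)=\big\|\min(1,|x-q(t)|)\Psi\big\|+\big\|\min(1,|{-i\varepsilon\nabla}-p(t)|)\Psi\big\| .
$$

**Previous results.** Athanassoulis, Paul, Pezzotti and Pulvirenti [1] proved
$\mathcal E(t)\le C\sqrt\varepsilon\exp\big(Cte^{Ce^{Ct}}\big)$.

The best bound I know of is due to Cao and Carles [2, §2]:

$$
\mathcal E(t)\le C\sqrt\varepsilon\,e^{e^{Ct}}.
$$

It gives validity up to time $c\log\log(1/\varepsilon)$. They also allow uncentred profiles, and kernels with $\nabla K(0)=0$ that need not be even. They reach times $c\log(1/\varepsilon)$ when the interaction is weakened by a suitable power of $\varepsilon$. Carles [3] treats two packets on bounded time intervals.

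In the linear case $K=0$, the approximation holds up to $\log(1/\varepsilon)/(6\lambda)$, where $\lambda$ is the Lyapunov exponent (Combescure and Robert [4]; see also [5]). Long-time results for solitary waves, such as [6], concern a different scaling and data close to a ground state.

## 2. New results

Let $F(t,s)$ and $S(t,s)$ be the $2d\times2d$ propagators, acting on $(x,\dot x)$, of

$$
\ddot x+B(t)x=0\qquad\text{and}\qquad\ddot x+A(t)x=0,
$$

respectively. For $\lambda,\mu\ge0$ set

$$
D(t)=\int_0^te^{\lambda(t-s)+2\mu s}\,ds .
$$

For $t\ge1$, this is comparable to $e^{\max(\lambda,2\mu)t}$, with an extra factor $t$ when $\lambda=2\mu$.

**Theorem 1 (upper bounds).** *Assume $(H_3)$. Let $T>0$, $M\ge1$, $\lambda\in[0,M]$ and $\mu\in[1/M,M]$ satisfy*

$$
|F(t,s)|\le Me^{\lambda(t-s)},\qquad |S(t,s)|\le Me^{\mu(t-s)}\qquad(0\le s\le t\le T).\tag{3}
$$

*Then, for all $\varepsilon\in(0,1]$ and $t\in[0,T]$,*

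$$
\mathcal E(t)\le CM^{20}\sqrt\varepsilon\,e^{\mu t}\big(1+D(t)\big),\tag{4}
$$

$$
\mathcal C(t)\le CM^{20}\big(\sqrt\varepsilon\,e^{\mu t}+\varepsilon D(t)\big).\tag{5}
$$

*The constant $C$ depends only on $d$ and the bounds in $(H_3)$.*

**Corollary 2.** *Assume $(H_3)$.*

*(a) One always has $\mathcal E(t)\le C\sqrt\varepsilon\,e^{Ct}$ for all $t\ge0$.*

*(b) Let $U$ be time-independent, and fix an invariant probability measure of the classical flow. For almost every $(q_0,p_0)$, with $\lambda,\mu$ the top Lyapunov exponents of $F,S$, and for every $\delta>0$,*

$$
\mathcal E(t)\le C_\delta\sqrt\varepsilon\,e^{(\max(3\mu,\lambda+\mu)+\delta)t},\qquad
\mathcal C(t)\le C_\delta e^{\delta t}\big(\sqrt\varepsilon e^{\mu t}+\varepsilon e^{\max(\lambda,2\mu)t}\big).
$$

*If $(\lambda,\mu)\neq(0,0)$, then $\mathcal E\to0$ and $\mathcal C\to0$ uniformly up to the respective times*

$$
(1-\delta)\frac{\log(1/\varepsilon)}{\max(6\mu,\,2\lambda+2\mu)}\qquad\text{and}\qquad(1-\delta)\frac{\log(1/\varepsilon)}{\max(2\mu,\,\lambda)} .
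$$

*(c) If $F(t,0)$ and $S(t,0)$ grow at most polynomially, then $\mathcal E(t)\le C\sqrt\varepsilon(1+t)^N$ for some $N$ and all $t\ge0$.*

**Theorem 3 (optimality).** *Assume $(H_3)$, with $d=1$ and $U$ time-independent. Suppose that the orbit is periodic or an equilibrium, and that $U'''$ does not vanish identically on it. Let $\lambda,\mu\ge0$ be the exponential growth rates of $F,S$, and suppose $\mu>0$.*

*(a) For $\tau>0$, let $T_\varepsilon(\tau)$ solve $\sqrt\varepsilon e^{\mu t}D(t)=\tau$. Then*

$$
\liminf_{\varepsilon\to0}\ \sup_{t\le T_\varepsilon(\tau)}\mathcal E_\circ(t)
$$

*is positive for every $\tau>0$, and tends to the maximal value $\sqrt2$ as $\tau\to\infty$. Together with (4), this gives*

$$
\sup_{t\le t_\varepsilon}\mathcal E(t)\to0\iff\sqrt\varepsilon\,e^{\mu t_\varepsilon}D(t_\varepsilon)\to0 .
$$

*(b) There is $c>0$ such that $\mathcal C(t)\ge c\big(\sqrt\varepsilon e^{\mu t}+\varepsilon D(t)\big)$ whenever $\sqrt\varepsilon e^{\mu t}+\varepsilon D(t)\le c$.*

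Every pair $\lambda\ge0$, $\mu>0$ occurs: take an equilibrium with $U''=-\lambda^2$ and $U'''\neq0$, and take $\kappa=\lambda^2-\mu^2$.

**Theorem 4 (stable cases).** *Let $0<\delta\le1/4$, and assume $(H_k)$ with $k\ge4/\delta$. Suppose that $S(t,0)$ is bounded and that one of the following holds:*

*(i) $F(t,0)$ is bounded;*

*(ii) $d=1$, $U$ is time-independent, and the orbit is periodic and nonconstant.*

*Then*

$$
\mathcal E_\circ(t)\le C\sqrt\varepsilon(1+t)\quad(0\le t\le\varepsilon^{-1/2+\delta}),\qquad
\mathcal E(t)\le C\sqrt\varepsilon(1+t)^2\quad(t\ge0).
$$

*There are examples of (i) with $\mathcal E_\circ(t)\ge c\sqrt\varepsilon\,t$ for small $\varepsilon$ and $t_0\le t\le\varepsilon^{-1/2+\delta}$, where $t_0$ is fixed.*

**A spectral dichotomy.** Take smooth data and an orbit as in (ii), with $U'''\not\equiv0$ on it. Let $\mathsf H=-d^2/dt^2-U''(q(t))$ on $L^2(\mathbb R)$.

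By Floquet theory, $F$ grows at most linearly. The flow $S$ grows exponentially if $\kappa\notin\operatorname{spec}\mathsf H$, and at most linearly otherwise. It is bounded if $\kappa$ is interior to the spectrum. The results above therefore give the following alternatives.

* If $\kappa\notin\operatorname{spec}\mathsf H$, the approximation holds on $[0,t_\varepsilon]$ exactly when $t_\varepsilon-\frac1{6\mu}\log\frac1\varepsilon\to-\infty$.
* If $\kappa\in\operatorname{spec}\mathsf H$, it holds up to time $\varepsilon^{-c}$ for some $c>0$. In the interior of the spectrum it holds, up to a phase, until $\varepsilon^{-1/2+\delta}$.

The power $M^{20}$, and the factor $(1+t)^2$ in Theorem 4, are not claimed to be optimal.

**Method.** Comparing the exact and approximate densities in $L^2$, as in [1], leads to a Gronwall inequality whose coefficient grows with the moments. Instead, we regard the exact self-consistent potential as given and truncate its anharmonic part. The solution of the truncated linear equation obeys sharp moment bounds. It differs from the exact solution only through leakage across the cutoff. The nonlinearity then enters only through differential equations for the mean and the covariance.

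The rescaling below is that of [1, 2]. Equations for means and moments are also the basis of the formal asymptotics in [7].

## 3. The truncated equation

### 3.1 Standard facts

Consider a real potential that is continuous in time and smooth in space, with all space derivatives of order at least two bounded. It generates a unitary propagator [8], which acts continuously on each $\Sigma^j$ and on its dual $\Sigma^{-j}$.

By the Dyson series, one may add a bounded real potential. If the added term lies in $C([0,T];C_b^k)$, the spaces $\Sigma^j$ with $|j|\le k$ are still preserved.

Our $U$ differs by a bounded function from its convolution with an even mollifier. The nonlinearity is locally Lipschitz on $L^2$, and mass is conserved. Hence (1) has a unique global solution in $C([0,\infty);L^2)$.

For any of these linear Hamiltonians $H$, an $L^2$ solution $u_1$ and a function $u_2\in C(\Sigma^2)\cap C^1(L^2)$ satisfy

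$$
\|(u_1-u_2)(t)\|\le\|(u_1-u_2)(0)\|+\int_0^t\|(i\partial_s-H)u_2\|\,ds.\tag{6}
$$

The propagator $\mathcal U(t)$ of (2) satisfies

$$
\mathcal U(t)^*\hat z\,\mathcal U(t)=S(t,0)\hat z,\qquad
\|\mathcal U(t)u\|_{\Sigma^j}\le C_j|S(t,0)|^j\|u\|_{\Sigma^j}.\tag{7}
$$

Finally, the norms $\|u\|_{\Sigma^j}$, $\|\hat z^{\otimes j}u\|$ and $\|(-\Delta+|y|^2)^{j/2}u\|$ are equivalent. Here $\hat z^{\otimes j}$ is the tensor of all ordered products of $j$ components of $\hat z$.

### 3.2 Construction

Put $h=\sqrt\varepsilon$ and write $\Psi=e^{i\mathcal L/\varepsilon}\psi^{a(t)}_{q(t),p(t)}$. Then $\mathcal E=\|a-e^{i\gamma}\beta\|$, and

$$
i\partial_ta=-\tfrac12\Delta a+Wa,\qquad W=U_h+K_h*|a|^2,
$$

where

$$
U_h=h^{-2}\big[U(t,q+hy)-U(t,q)-h\nabla U(t,q)\cdot y\big],\qquad K_h=h^{-2}\big[K(hy)-K(0)\big].
$$

Under $(H_k)$, we have $|\nabla^jW|\le Ch$ for $3\le j\le k$.

Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ for $|y|\le1$ and to $0$ for $|y|\ge2$. Let $\ell(t)\ge1$ be a $C^1$ function, to be chosen. Let $P(t,\cdot)$ be the second-order Taylor polynomial of $W(t,\cdot)$ at $0$, and set

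$$
\widetilde W=P+\chi\big(y/(2\ell)\big)(W-P).
$$

Taylor's formula and the Leibniz rule give

$$
|\nabla^2(\widetilde W-P)|\le Ch\min(|y|,\ell),\qquad
|\nabla^j\widetilde W|\le Ch\quad(3\le j\le k),\tag{8}
$$

$$
|\nabla(\widetilde W-W)|\le Ch|y|^2\mathbf 1_{|y|\ge2\ell}.\tag{9}
$$

Let $v\in C(\Sigma^k)\cap C^1(\Sigma^{k-2})$ solve the linear equation

$$
i\partial_tv=-\tfrac12\Delta v+\widetilde Wv,\qquad v(0)=a_0 .
$$

Put $r=\|a-v\|$. For every bounded function $\varphi$,

$$
\Big|\int\varphi\,(|a|^2-|v|^2)\Big|\le2\|\varphi v\|\,r+\|\varphi\|_\infty r^2.\tag{10}
$$

The mean $\zeta=(\xi,\eta)=\langle v,\hat zv\rangle$ satisfies $\dot\xi=\eta$ and $\dot\eta=-\int\nabla\widetilde W|v|^2$. Thus, with $f=\dot\eta+B\xi$,

$$
\zeta(t)=\int_0^tF(t,s)\binom0{f(s)}ds.\tag{11}
$$

Let $\mathsf T_\zeta=e^{i(\eta\cdot y-\xi\cdot\hat p)}$, so that $\mathsf T_\zeta u(y)=e^{i\eta\cdot(y-\xi/2)}u(y-\xi)$. Define the centred profile $w=\mathsf T_\zeta^{-1}v$. Direct substitution gives

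$$
i\partial_tw=(H_A+G)w,\qquad
G(t,y)=\widetilde W(t,\xi+y)+\dot\eta\cdot(y+\tfrac12\xi)-\tfrac12y\cdot Ay .
$$

Since $\int y|w|^2=0$, the formula for $\dot\eta$ gives

$$
\int\nabla G\,|w|^2=0.\tag{12}
$$

Finally, set

$$
\vartheta(t)=\int_0^tG(s,0)\,ds,\qquad
\Gamma_{ij}=\operatorname{Re}\langle\hat z_iw,\hat z_jw\rangle,\qquad
\mathcal A=\begin{pmatrix}0&I\\-A&0\end{pmatrix}.
$$

The corresponding covariance matrix of $\beta$ is $\Gamma^\beta=S(t,0)\Gamma(0)S(t,0)^{\mathsf t}$.

### 3.3 A priori estimates

**Proposition 5.** *Assume $(H_k)$. There are $c_0\in(0,1]$ and $C$, depending only on $d$, $k$ and the bounds in $(H_k)$, with the following property.*

*Suppose $|S(t,s)|\le Me^{\mu(t-s)}$ for $0\le s\le t\le T$, with $M\ge1$ and $\mu\ge0$. Put $\sigma=Me^{\mu t}$, and let $\rho$ be a continuous function with*

$$
\sigma\le\rho\le c_0\ell,\qquad M^k\int_0^Th\ell\,dt\le1.\tag{13}
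$$

*Put $\omega=(\rho/\ell)^k$. Suppose that*

$$
|\zeta|\le\rho,\qquad r\le h\rho\tag{14}
$$

*on $[0,t_*]\subset[0,T]$. Then, on $[0,t_*]$,*

$$
\|w\|_{\Sigma^j}\le C\sigma^j,\qquad\|v\|_{\Sigma^j}\le C\rho^j\qquad(j\le k),\tag{P1}
$$

$$
r(t)\le C\Big[\omega(0)+\omega(t)+\int_0^t\big(1+|\dot\ell|/\ell\big)\omega\,ds\Big],\tag{P2}
$$

$$
\Big|f+\int(\nabla U_h-By)|v|^2\Big|\le C(\rho r+h\rho^2\omega),\qquad|f|\le Ch\rho^2,\tag{P3}
$$

$$
\|e^{i\vartheta}w-\beta\|\le Ch\int_0^t\rho\sigma^2ds,\tag{P4}
$$

$$
|\dot\Gamma-\mathcal A\Gamma-\Gamma\mathcal A^{\mathsf t}|\le Ch\rho\sigma^2,\qquad
|\Gamma-\Gamma^\beta|\le CM^2h\int_0^te^{2\mu(t-s)}\rho\sigma^2ds,\tag{P5}
$$

$$
|\dot\vartheta+\dot\gamma|\le C\big(h\rho^3+h^{-2}r^2+|\Gamma-\Gamma^\beta|\big).\tag{P6}
$$

**Proof.** *Step 1: moments.* Put $n_j=\|\hat z^{\otimes j}w\|$. By the norm equivalence and Hölder's inequality for the spectral measure of $-\Delta+|y|^2$, we have $n_i\le Cn_j$ for $i\le j$, and $n_1n_{j-1}\le Cn_j$.

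We have $\nabla^2P-A=\int(\nabla^2K(-hy)-\kappa)|a|^2dy$. Hence (14) gives

$$
|\nabla^2P-A|\le C\|\min(1,h|y|)a\|\le C(h\|yv\|+r)\le Ch(\rho+n_1).
$$

By (8),

$$
|\nabla^2G(y)|\le Ch\big(\rho+n_1+\min(|y|,\ell)\big).\tag{15}
$$

If $c_0$ is small, then $n_1(0)<\ell(0)$. As long as $n_1\le\ell$, we have $|\nabla^jG|\le Ch\ell$ for $2\le j\le k$. By (12), also

$$
|\nabla G(y)|=\Big|\int\big(\nabla G(y)-\nabla G(y')\big)|w(y')|^2dy'\Big|\le Ch\ell(|y|+n_1).
$$

For $H=H_A+G$ one has $i[H,\hat z]=\mathcal A\hat z-(0,\nabla G)$. Thus $\mathbf w_j=\hat z^{\otimes j}w$ solves, in $\Sigma^{-2}$,

$$
(\partial_t+iH)\mathbf w_j=\sum_{l=1}^j\mathcal A_l\mathbf w_j-\sum_{l=1}^j\hat z^{\otimes(l-1)}\otimes(0,\nabla G)\otimes\hat z^{\otimes(j-l)}w,\tag{16}
$$

where $\mathcal A_l$ acts on the $l$-th tensor index.

In the last sum, commute $\nabla G$ to the left. Each resulting term is a derivative of $G$ of order $i\in[1,j]$, multiplied by a component of $\mathbf w_{j-i}$. The sum therefore has norm at most

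$$
Ch\ell\Big(n_j+n_1n_{j-1}+\sum_{i\le j-2}n_i\Big)\le Ch\ell\,n_j .
$$

The homogeneous propagator of (16) is $S(t,s)^{\otimes j}$ tensored with a unitary operator. Duhamel's formula gives

$$
e^{-j\mu t}n_j(t)\le M^jn_j(0)+CM^j\int_0^th\ell\,e^{-j\mu s}n_j(s)\,ds .
$$

By Gronwall's lemma and (13), $n_j\le C\sigma^j$, with $C$ independent of $c_0$. In particular $n_1\le Cc_0\ell\le\ell/2$ for small $c_0$. By continuity, these bounds hold on all of $[0,t_*]$. The bound on $v$ follows from $|\zeta|\le\rho$. This proves (P1).

*Step 2: leakage.* Put $\chi_\ell=\chi(y/\ell)$. On its support $\widetilde W=W$, so

$$
(i\partial_t+\tfrac12\Delta-W)(\chi_\ell v)=i(\partial_t\chi_\ell)v+\nabla\chi_\ell\cdot\nabla v+\tfrac12(\Delta\chi_\ell)v .
$$

The right side is supported in $|y|\ge\ell$. Its norm is at most

$$
C(1+|\dot\ell|/\ell)\,\ell^{-k}\big(\||y|^kv\|+\||y|^{k-1}\nabla v\|\big)\le C(1+|\dot\ell|/\ell)\,\omega .
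$$

Also $\|(1-\chi_\ell)v\|\le C\omega$. Applying (6) to $a$ and $\chi_\ell v$ gives (P2).

*Step 3: the force on the centre.* Put $\varphi(y')=\int\nabla K_h(y-y')|v(y)|^2dy$. Then

$$
f+\int(\nabla U_h-By)|v|^2=-\int\nabla(\widetilde W-W)|v|^2-\int\varphi|a|^2 .
$$

By (9), the first term on the right is bounded by $Ch\ell^{-k}\||y|^2v\|\,\||y|^kv\|\le Ch\rho^2\omega$.

Since $\nabla K_h$ is odd, $\int\varphi|v|^2=0$. Moreover $|\varphi(y')|\le C\min(\rho+|y'|,h^{-1})$. By (10) and (14), the second term is bounded by $C(\rho r+r^2/h)\le C\rho r$.

Together with $|\nabla U_h-By|\le Ch|y|^2$, this proves (P3).

*Step 4: shape and covariance.* By (15) and (P1), $|\nabla^2G(y)|\le Ch(\rho+|y|)$. Hence

$$
|\nabla G(y)-\nabla G(0)|\le Ch(\rho|y|+|y|^2).
$$

Averaging against $|w|^2$ and using (12), we obtain

$$
|\nabla G(t,0)|\le Ch\rho\sigma,\qquad|\nabla^2G(t,0)|\le Ch\rho.\tag{17}
$$

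Consequently,

$$
\|(\nabla G)w\|\le Ch\rho\sigma,\qquad\|(G-G(t,0))w\|\le Ch\rho\sigma^2 .
$$

The second bound and (6) give (P4). The first bound and (16) with $j=1$ give the differential inequality in (P5). Variation of constants gives the rest of (P5).

*Step 5: phase.* Since $|\xi|\le\ell$,

$$
\dot\vartheta=\big[U_h(\xi)-\tfrac12\xi\cdot B\xi\big]+\tfrac12f\cdot\xi+\int K_h(\xi-y)|a(y)|^2dy .
$$

The first two terms are $O(h\rho^3)$. We have $|K_h(y)|\le C\min(|y|^2,h^{-2})$. So, by (10), replacing $a$ by $v$ in the last term costs at most $C(\sigma^2r+h^{-2}r^2)$, and $\sigma^2r\le h\rho^3$. Finally,

$$
\int K_h(-y)|w|^2=\frac12\int y\cdot\kappa y\,|w|^2+O(h\sigma^3)
=-\dot\gamma+O\big(|\Gamma-\Gamma^\beta|+h\sigma^3\big).
$$

This proves (P6). ∎

## 4. Proofs of Theorem 1 and Corollary 2

Increasing $M$ preserves the hypotheses. We may therefore assume $M\ge M_0$, where $M_0$ is large in terms of the constants of Proposition 5. Take $k=3$ and

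$$
\rho=\sigma+M^4hD,\qquad\ell=h^{-1}(h\rho)^{1/3},
$$

so that $\omega=(h\rho)^2$. We first work on the possibly empty interval

$$
I=\{t\in[0,T]:h\rho(t)\le M^{-15}\}.
$$

The function $D$ is symmetric in $\lambda$ and $2\mu$. Hence $D(s)\le e^{-\max(\lambda,2\mu)(t-s)}D(t)$ for $s\le t$. It follows that $\rho(s)\le e^{-\mu(t-s)}\rho(t)$, and

$$
\int_0^t\rho^\alpha ds\le\frac M\alpha\rho(t)^\alpha\qquad(\alpha>0).
$$

On $I$ we have $\rho/\ell\le M^{-10}$ and $M^3\int_Ih\ell\le3/M$, so (13) holds. Also $0\le\dot\rho\le M\rho+M^2h\sigma^2\le2M\rho$, so $|\dot\ell|/\ell\le M$.

Since $\rho^2\le2\sigma^2+2M^4hD\rho$,

$$
\int_0^te^{\lambda(t-s)}\rho^2ds\le2M^2D(t)+2M^5h\rho(t)D(t)\le4M^2D(t).\tag{18}
$$

**Closing the bootstrap.** Initially $r=0$ and $\zeta=0$. As long as (14) holds, (P2), (P3), (11) and (18) give

$$
r\le CM^2(h\rho)^2\le\tfrac12(h\rho)^{3/2},\qquad|\zeta|\le CM^3hD\le\tfrac12\rho.\tag{19}
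$$

These inequalities strictly improve (14). By continuity, (19) and (P1)–(P6) hold throughout $I$.

**Proof of (5).** On $I$, we have $\mathcal C\le2r+2h\|\hat zv\|\le Ch\rho$. Outside $I$, we have $\mathcal C\le2\le2M^{15}h\rho$. Since $h\rho\le M^4(he^{\mu t}+h^2D)$, (5) follows.

**Proof of (4).** Since $\mathcal E\le2$, we may assume $he^{\mu t}(1+D(t))\le M^{-20}$. Then $\rho\le2\sigma$ on $[0,t]$, and $t\in I$. We have

$$
\mathcal E_\circ\le r+C|\zeta|\sigma+\|e^{i\vartheta}w-\beta\|,\qquad
\mathcal E\le r+C|\zeta|\sigma+\|e^{i\vartheta}w-\beta\|+|\vartheta+\gamma|,\tag{20}
$$

because $\|\mathsf T_\zeta w-w\|\le|\zeta|\,\|\hat zw\|$.

By (19), $r\le Mhe^{\mu t}$, $|\zeta|\sigma\le CM^4he^{\mu t}D$, and $h^{-2}r^2\le h\rho^3$. By (P5) and $\mu\ge1/M$,

$$
|\Gamma-\Gamma^\beta|(s)\le CM^6he^{3\mu s}.
$$

Thus (P4) and (P6) give

$$
\|e^{i\vartheta}w-\beta\|+|\vartheta+\gamma|\le CM^6h\int_0^te^{3\mu s}ds\le CM^6he^{\mu t}D(t).
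$$

This proves (4). ∎

**Proof of Corollary 2.**

(a) Take $M=\lambda=\mu=\max(1,\sup|A|,\sup|B|)$.

(b) The generators of $F$ and $S$ are bounded, so Oseledets' theorem applies. In the form given in [9], it provides, for almost every initial point, a symmetric matrix $\Lambda$ with top eigenvalue $\mu$ such that

$$
\log\big|(S(t,0)e^{-t\Lambda})^{\pm1}\big|=o(t).
$$

Hence $|S(t,s)|\le C_{\delta'}e^{\delta't+\mu(t-s)}$ for every $\delta'>0$. The same holds for $F$, with $\lambda$. Both exponents are nonnegative because the flows are symplectic. Apply Theorem 1 at $t=T$, with $M=C'_{\delta'}e^{\delta'T}$ and with $\mu+\delta'$ in place of $\mu$. Then take $\delta'$ small.

(c) A symplectic matrix and its inverse have the same norm. So (3) holds with $\lambda=0$, $\mu=1/(1+T)$ and $M=C(1+T)^n$, for some $n\ge1$. Apply (4) at $t=T$, using $D(T)\le e^2T$. ∎

## 5. Proof of Theorem 3

Let $t_p>0$ be a period and put $g(t)=U'''(q(t))$. If the orbit is nonconstant, then $\dot q$ is a nonzero periodic solution of $\ddot x+Bx=0$, so $\lambda=0$.

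Whenever $\lambda=0$, replace it by $\mu$. This changes $D$ by a factor between $1$ and $2$, which does not affect the statement. Now (3) holds for all $T$ with a fixed $M$, and we use the construction of Section 4. Constants may depend on all the fixed data. There are two cases.

* **Case I:** $\lambda<2\mu$.
* **Case II:** $\lambda\ge2\mu$. The orbit is then an equilibrium, $B=-\lambda^2$, $A=-\mu^2$, and $g$ is a nonzero constant.

Any nonzero real combination of $y$ and $\hat p$ is conjugate to a nonzero multiple of $y$ by the harmonic oscillator group, which preserves each $\Sigma^j$. Such a combination has purely absolutely continuous spectrum. In particular, $\Gamma(0)$ is positive definite.

### 5.1 Asymptotics and proof of (b)

Here $o(\cdot)$ refers to $h\rho(t)\to0$. In this limit $h\ell\to0$, $\rho/\ell\to0$ and $r=o(h\rho)$.

By (P5), $|\Gamma-\Gamma^\beta|\le Ch\rho\sigma^2$. Also $|S(t,0)|\ge ce^{\mu t}$, and in Case II the upper left entry of $S(t,0)$ is $\cosh\mu t$. Thus, for small $h\rho$,

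$$
\operatorname{tr}\Gamma\ge c\sigma^2,\qquad\text{and in Case II}\quad\Gamma_{11}\ge c\sigma^2.\tag{21}
$$

Next, uniformly in $y$,

$$
|U_h'''(y)-hg|+|G'''(y)-hg|\le h\big(o(1)+C|y|/\ell\big).\tag{22}
$$

For $|y|\ge\ell$, this holds because both third derivatives are $O(h)$. For $|y|\le\ell$, we have $U_h'''(y)=hU'''(q+hy)$ and

$$
h^{-1}G'''(y)=U'''\big(q+h(\xi+y)\big)+\int K'''\big(h(\xi+y-y')\big)|a(y')|^2dy' .
$$

The function $U'''$ is uniformly continuous near the orbit. The function $K'''$ is bounded and continuous, with $K'''(0)=0$. Finally, $\|\mathbf 1_{|y'|>\ell}\,a\|\le r+C\rho/\ell\to0$. This proves (22).

By (P3) and (22), $f=-\frac12hg\|yv\|^2+o(h\rho^2)$. In Case II, (21) therefore gives

$$
-f/g\ge ch\sigma^2-o(h\rho^2).\tag{23}
$$

To prove (b), we show that $\|\hat zv\|^2=|\zeta|^2+\operatorname{tr}\Gamma\ge c\rho^2$ when $h\rho$ is small.

In Case I, $hD\le Ch\sigma^2\le C\sigma$, so (21) suffices. In Case II, $\eta=\int_0^t\cosh(\lambda(t-s))f(s)\,ds$. Then (23) and (18) give $|\eta|\ge chD$, which suffices together with (21).

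Since $0\le s-\min(1,s)\le s^2$ for $s\ge0$, we conclude that

$$
\mathcal C\ge h\|\hat zv\|-Ch^2\rho^2-2r\ge ch\rho
$$

for small $h\rho$. This is (b).

### 5.2 Proof of (a)

Fix $\tau$, write $T_\varepsilon=T_\varepsilon(\tau)$, and let $h\to0$. Then $T_\varepsilon\to\infty$. Uniformly on $[0,T_\varepsilon]$,

$$
hD\to0,\qquad\rho\le2\sigma,\qquad h\sigma^3=O(1),\qquad h\rho\to0 .
$$

Choose real Floquet solutions $y_\pm(t)$ of $\ddot x+Ax=0$ such that $e^{\mp\mu t}y_\pm(t)$ are $2t_p$-periodic. In Case II take $y_\pm=e^{\pm\mu t}$. By (7),

$$
\mathcal U^*y\,\mathcal U=y_+Z+y_-Z',\qquad\mathcal U^*\hat p\,\mathcal U=\dot y_+Z+\dot y_-Z',
$$

where $Z,Z'$ are fixed, linearly independent real combinations of $y$ and $\hat p$. Hence

$$
\mathcal U^*\mathsf T_\zeta\,\mathcal U=e^{i(b_+Z+b_-Z')},\qquad b_\pm=\eta y_\pm-\xi\dot y_\pm .
$$

By (19), $b_+=O(1)$ and $b_-\to0$. The exponential equals $e^{ib_-Z'}e^{ib_+Z}$ up to a scalar phase. Therefore

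$$
1-\tfrac12\mathcal E_\circ^2=|\langle\beta,a\rangle|
=\big|\langle a_0,e^{ib_+Z}\mathcal U^*w\rangle\big|+o(1).\tag{24}
$$

Let $\nu\in L^1(\mathbb R)$ be the spectral density of $Z$ in the state $a_0$. For a real polynomial $\Pi$, put $\mathcal I(\Pi)=|\int e^{i\Pi}\nu\,dx|$.

**Claim.** *There are times $t_h\le T_\varepsilon$ and real polynomials $\Pi_h$, of degree $3$ in Case I and $1$ in Case II, such that*

$$
|\langle\beta,a\rangle|(t_h)=\mathcal I(\Pi_h)+o(1).
$$

*Their coefficients stay bounded as $h\to0$. Their leading coefficients have modulus at least $c_1\tau$, where $c_1>0$ is independent of $\tau$.*

The claim implies (a). Indeed, $\mathcal I$ is continuous in the coefficients. It is less than $1$ for nonconstant $\Pi$, since $e^{i\Pi}$ is not constant on any set of positive measure. Compactness then gives the positive lower limit.

Moreover, in fixed degree, $\mathcal I(\Pi)\to0$ as the leading coefficient tends to infinity, uniformly in the other coefficients. This follows from van der Corput's lemma after approximating $\nu$ in $L^1$ by step functions. It gives the limit $\sqrt2$.

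*Proof of the claim in Case II.* Here $D(t)\ge te^{2\mu t}$, so $he^{3\mu T_\varepsilon}\to0$. By (P4), $e^{i\vartheta}\mathcal U^*w=a_0+o(1)$. By (11),

$$
b_+(t)=e^{\mu t}\int_0^t\Big[\cosh(\lambda(t-s))-\frac\mu\lambda\sinh(\lambda(t-s))\Big]f(s)\,ds .
$$

The bracket is at least $\frac14e^{\lambda(t-s)}$. For small $h$, (23) gives $-f(s)/g\ge che^{2\mu s}$, with $c$ independent of $\tau$. Hence $|b_+(T_\varepsilon)|\ge c_1\tau$. In (24), take $t_h=T_\varepsilon$ and $\Pi_h(x)=b_+(t_h)x$.

*Proof of the claim in Case I.* Set

$$
G_3(t,y)=G'(t,0)y+\tfrac12G''(t,0)y^2+\tfrac h6g(t)y^3,\qquad
Q_t(x)=\int_0^tG_3\big(s,y_+(s)x\big)\,ds .
$$

By (17), the coefficient of $y^j$ in $G_3$ is $O(h\sigma^{3-j})$. So the coefficients of $Q_t$ are $O(h\sigma^3)=O(1)$.

Let $u_0$ be a Schwartz function and put $u(t)=e^{-iQ_t(Z)}u_0$. Conjugating $Z$ to a multiple of $y$ shows that $u(t)$ is bounded in $\Sigma^4$.

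The function $e^{i\vartheta}w$ solves the linear equation with Hamiltonian $H_A+G-G(t,0)$. The residual of $\mathcal Uu$ in this equation has norm at most

$$
\big\|(G-G(t,0)-G_3)\,\mathcal Uu\big\|+\big\|\big[G_3(t,y_+Z+y_-Z')-G_3(t,y_+Z)\big]u\big\| .
$$

By (22) and (7), the first term is at most $h(o(1)\sigma^3+C\sigma^4/\ell)=o(h\sigma^3)$. The second is $O(h\sigma)$, since $y_\pm=O(\sigma^{\pm1})$. The integral of the residual over $[0,T_\varepsilon]$ therefore tends to zero. By (6),

$$
\sup_{t\le T_\varepsilon}\big\|e^{i\vartheta}\mathcal U^*w-e^{-iQ_t(Z)}a_0\big\|\le2\|a_0-u_0\|+o(1).
$$

Since $u_0$ is arbitrary, the left side tends to zero. Thus (24) equals $\mathcal I(b_+x-Q_t(x))+o(1)$.

It remains to choose $t_h$. The cubic coefficient of $Q_t$ is

$$
\theta(t)=\frac h6\int_0^tg\,y_+^3\,ds .
$$

The zeros of $y_+$ are isolated and $g\not\equiv0$. So there is $s_0\in[0,2t_p]$ with $c_2=\frac16\int_0^{s_0}gy_+^3\neq0$. By periodicity,

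$$
\theta(2nt_p+s_0)-\theta(2nt_p)=c_2he^{6\mu nt_p}.
$$

Take the largest $n$ with $2(n+1)t_p\le T_\varepsilon$. Since $he^{3\mu T_\varepsilon}\ge(2\mu-\lambda)\tau$, we have $|\theta|\ge c_1\tau$ at one of the times $2nt_p$ and $2nt_p+s_0$. Choose that time as $t_h$. ∎

## 6. Proof of Theorem 4

We may assume that $h$ is small. Take

$$
\mu=0,\qquad\sigma=\rho=M=\sup_{t,s\ge0}|S(t,s)|,\qquad\ell=h^{-\delta},\qquad T=h^{2\delta-1}.
$$

The number $M$ is finite because $S$ is symplectic and $S(t,0)$ is bounded. Condition (13) holds because $h\ell T=h^\delta$. Also $\omega\le Ch^4$.

As long as (14) holds, (P2) and (P3) give $r\le Ch^3$ and $|f|\le Ch$. When $d=1$, (P3) also gives

$$
f=-\tfrac12h\,U'''(t,q(t))\,\|yv\|^2+O(h^2).\tag{25}
$$

We claim that

$$
|\zeta(t)|\le Cht.\tag{26}
$$

In case (i), this follows at once from (11).

In case (ii), the equation $\ddot x+Bx=0$ has the periodic solution $p=\dot q$. It has a second solution $x_2(t)=c_3tp(t)+x_0(t)$, with $x_0$ periodic and $p\dot x_2-\dot px_2=1$. Then

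$$
\xi(t)=\int_0^t\big[x_2(t)p(s)-p(t)x_2(s)\big]f(s)\,ds .
$$

This formula and its derivative give

$$
|\zeta(t)|\le C\int_0^t|f|\,ds+C\int_0^t\Big|\int_0^sp(s')f(s')\,ds'\Big|\,ds.\tag{27}
$$

Consider the bounded quantity

$$
J=\tfrac12\big(\eta^2+B\xi^2+\Gamma_{22}+A\Gamma_{11}\big).
$$

By (P5), $|f|\le Ch$ and $\|yv\|^2=\xi^2+\Gamma_{11}$, we have $\dot J=\frac12\dot B\|yv\|^2+O(h)$. Since $\dot B=pU'''(q)$, (25) becomes

$$
pf=-h\dot J+O(h^2).
$$

Hence $|\int_0^spf|\le Ch+Ch^2s\le Ch$ for $s\le T$. Now (27) gives (26).

In both cases, $|\zeta|\le Ch^{2\delta}$ and $r\le Ch^3$ strictly improve (14). So all the estimates hold on $[0,T]$.

By (20), (26) and (P4), $\mathcal E_\circ\le Ch(1+t)$. By (P5) and (P6),

$$
|\Gamma-\Gamma^\beta|\le Cht,\qquad|\vartheta+\gamma|\le Ch(1+t)^2 .
$$

Thus $\mathcal E\le Ch(1+t)^2$ on $[0,T]$. For $t>T\ge h^{-1/2}$, this bound is trivial.

**The lower bound.** Take $d=1$, $q_0=p_0=0$ and

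$$
U(t,x)=\tfrac12x^2+(x-\sin x)\cos t .
$$

Let $K$ be any admissible kernel with $\kappa>-1$. Then $B=1$ and $A=1+\kappa$, so (i) holds. Let $a_0$ be the ground state of $H_A$, so that $\beta$ equals $a_0$ up to a phase. Put $m=\|ya_0\|^2$.

By (P5) and (26), $\|yv\|^2=m+O(ht)$. Hence (25) gives

$$
f=-\tfrac12hm\cos t+O\big(h^2(1+t)\big).
$$

For $t_0$ large, $h$ small and $t_0\le t\le T$, it follows that

$$
|\zeta(t)|=\Big|\int_0^te^{-is}f(s)\,ds\Big|\ge\tfrac18hmt .
$$

For every real $\alpha$,

$$
|\zeta|=\big|\langle v,\hat zv\rangle-\langle a_0,\hat za_0\rangle\big|\le C\|v-e^{i\alpha}a_0\|.
$$

Therefore $\mathcal E_\circ\ge c|\zeta|-r\ge c'ht$. ∎
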